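# The transfer of a simple supercuspidal representation of $\mathrm{Sp}_{2N}$ from a single integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondel, Henniart and Stevens determined the transfer to $\mathrm{GL}_{2N+1}(F)$ of a simple supercuspidal representation of $\mathrm{Sp}_{2N}(F)$, for $F$ a local field of odd characteristic. We give a short proof of their theorem, valid for every non-Archimedean local field of odd residue characteristic. We evaluate one matrix entry of one standard intertwining operator by elementary matrix algebra and find $c/(1-q^{-s})$. The pole at $s=0$ gives the theorem. No covers, Hecke algebras or reducibility points are needed.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a non-Archimedean local field with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p$ and residue field $\mathbb F_q$ of odd characteristic $p$. The characteristic of $F$ may be $0$ or $p$. Fix a character $\Psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathfrak o$. Let $\delta$ be the non-trivial quadratic character of $\mathfrak o^\times$, and put
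$$\xi=q^{-1/2}\sum_{z\in\mathbb F_q^\times}\delta(z)\Psi(z),\qquad\text{so that}\qquad \xi^2=\delta(-1)=(-1)^{(q-1)/2}.$$

Let $n=2N$. Give $F^n$ the alternating form
$$h(x,y)=\sum_{i=1}^N(x_iy_{n+1-i}-x_{n+1-i}y_i),$$
and write $X^*$ for the adjoint of $X\in M_n(F)$. Then $G=\mathrm{Sp}_{2N}(F)=\{g:g^*g=1\}$ has Lie algebra $\mathfrak g=\{S:S^*=-S\}$.

Let $\mathfrak A\subset M_n(\mathfrak o)$ be the order of matrices that are upper triangular modulo $\mathfrak p$, and let $\mathfrak P$ be its radical. Both are stable under $*$. Put $K=1+\mathfrak P$ and $I(1)=G\cap K$.

Fix $\beta\in\mathfrak g$ with $\beta\mathfrak A=\mathfrak P^{-1}$. Then $E=F[\beta]$ is a totally ramified extension of degree $n$ with uniformizer $\beta^{-1}$, and $E^\times$ normalizes $K$. Put
$$J=E^\times K=\beta^{\mathbb Z}\mathfrak o^\times K.$$
The function $\Psi_\beta(y)=\Psi(\operatorname{tr}\beta(y-1))$ is a character of $K$. It is trivial on $1+\mathfrak P^2$ and invariant under conjugation by $J$.

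For a character $\chi$ of $\{\pm1\}$, put
$$\lambda=\chi\otimes\Psi_\beta,\qquad \pi=\operatorname{c-Ind}_{\{\pm1\}I(1)}^G\lambda .$$
These are the simple supercuspidal representations of $G$ ([GR], [BHS2, §2 and §4.7]). They are generic, so $\pi$ has a transfer $\Pi_\pi$ to $\mathrm{GL}_{2N+1}(F)$, recalled in §2.

Define a unitary character $\theta$ of $J$ by
$$\theta(\beta^jzy)=\zeta^j\,\delta(z)\,\Psi_{2\beta}(y)\quad(j\in\mathbb Z,\ z\in\mathfrak o^\times,\ y\in K),\qquad \zeta=\chi(-1)\delta(2)\xi .$$
In [BHS3] the group $K$ is written $\tilde I(1)$ and the character $\theta$ is written $\tau_\beta\otimes\Psi_{2\beta}$.

**Theorem.** *The supercuspidal support of $\Pi_\pi$ is $(\mathrm{GL}_1(F)\times\mathrm{GL}_{2N}(F),\ \Pi_1\otimes\Pi_2)$, where*

- *$\Pi_1$ is the ramified quadratic character of $F^\times$ with $\Pi_1(N_{E/F}\beta)=(-1)^{(N+1)(q-1)/2}$;*
- *$\Pi_2$ is the simple supercuspidal representation $\operatorname{c-Ind}_J^{\mathrm{GL}_{2N}(F)}\theta$.*

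For $\operatorname{char}F=p$ this is the main theorem of [BHS3]. We allow $p\mid N$, and $E/F$ may be inseparable.

### 1.2. Previous proofs

For $p$-adic $F$ the result is due to Oi [Oi] and to Adrian and Kaplan [AK]. Oi uses endoscopic character identities. Adrian and Kaplan combine Rankin–Selberg integrals involving the metaplectic group with the determination of inertial Jordan sets in [BHS1].

Blondel, Henniart and Stevens [BHS2] compute the reducibility points of the representations induced from $\Pi_1\otimes\pi$ and $\Pi_2\otimes\pi$, in any characteristic. They use Bushnell–Kutzko covers [BK], the structure of the associated Hecke algebras [MS], and explicit quadratic relations for two generators in each of two Hecke algebras. In [BHS3] they extend Mœglin's reducibility criterion to characteristic $p$ and deduce the theorem there from [BHS2].

Tam [T] treats epipelagic representations of all $p$-adic classical groups, again through covers and Mœglin's theory. I know of no complete proof in characteristic $p$ other than [BHS2] together with [BHS3].

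### 1.3. What is new

The new result is Proposition 2, a closed formula for a matrix entry of the standard intertwining operator attached to $\Pi_2\otimes\pi$. Its proof uses only the definitions of $\lambda$ and $\theta$. The key step is Lemma 3, a short cancellation argument that takes the place of the theory of covers.

The resulting proof of the theorem dispenses with:

- the construction of covers and the structure of their Hecke algebras;
- the passage from normalized Hecke generators to reducibility points;
- Mœglin's criterion and the reducibility theorems behind it;
- any separate computation for $\mathrm{GL}_1\times G$.

It also uses neither [BHS1] nor Lapid's formula for the root number. Its inputs are the general properties of the transfer and of $\gamma$-factors listed in §2. None of them concerns simple supercuspidal representations in particular.

Testing an intertwining operator on sections supported in the big cell is a method of Shahidi and of Goldberg and Shahidi [GS]. The integrals $R_0$ and $R_1$ in §4 play the role of the Hecke algebra coefficients in [BHS2] and [T], where quadratic Gauss sums also appear.

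## 2. General facts

In this section $\pi$ is any generic supercuspidal representation of $G$, and $\rho$ is any unitary supercuspidal representation of $\mathrm{GL}_n(F)$. We write $\psi$ for a non-trivial character of $F$.

**(A) The transfer** ([CKPS, §7] in characteristic $0$, [L1, §9] in characteristic $p$). The transfer $\Pi_\pi$ is the unique irreducible generic representation of $\mathrm{GL}_{2N+1}(F)$ such that
$$\gamma(s,\tau\times\pi,\psi)=\gamma(s,\tau\times\Pi_\pi,\psi)$$
for all $\psi$ and all supercuspidal representations $\tau$ of general linear groups. It is parabolically induced from self-dual supercuspidal representations $\sigma_1,\dots,\sigma_t$, and it is also the transfer of $\pi^\vee$. Its central character is trivial: it is constructed as a local component of an automorphic representation whose Satake parameters lie in $\mathrm{SO}_{2N+1}(\mathbb C)$ at almost all places.

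In particular
$$\gamma(s,\rho\times\pi,\psi)=\gamma(s,\rho\times\pi^\vee,\psi)=\prod_i\gamma(s,\rho\times\sigma_i,\psi).$$
The $i$-th factor can vanish at $s=0$ only if $L(s,\rho\times\sigma_i)$ has a pole there, that is, only if $\rho\simeq\sigma_i^\vee\simeq\sigma_i$ ([JPSS, §8], [HL2]).

**(B) The intertwining operator.** Let $P\subset H=\mathrm{Sp}_{3n}(F)$ be the standard parabolic subgroup with Levi factor $\mathrm{GL}_n(F)\times G$ and unipotent radical $U$. Let $w$ represent the non-trivial element of the Weyl group of this Levi factor. On the normalized induced representation $V(s)=\operatorname{Ind}_P^H(\rho|\det|^s\otimes\pi)$, the integral
$$(A(s)f)(x)=\int_Uf(wux)\,du$$
converges absolutely for $\operatorname{Re}s\gg0$ and continues to a rational function of $q^{-s}$.

For imaginary $s$ outside a discrete set,
$$\|A(s)f\|^2=\mu(s)^{-1}\|f\|^2, \tag{1}$$
where the norms are $L^2$-norms on $H(\mathfrak o)$ and $\mu$ is Harish-Chandra's function, up to a positive constant [W, IV.1, IV.3]. Up to a non-zero constant,
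$$\mu(s)=\gamma(s,\rho\times\pi^\vee,\psi)\,\gamma(-s,\rho^\vee\times\pi,\bar\psi)\,\gamma(2s,\rho,\wedge^2,\psi)\,\gamma(-2s,\rho^\vee,\wedge^2,\bar\psi). \tag{2}$$
This is Shahidi's formula. It comes from the definition of the $\gamma$-factors by local coefficients; see [Sh, §3], and [L2, §§2.1–2.3] in characteristic $p$.

**(C) The exterior square** ([CST] in characteristic $0$, [HL1] in characteristic $p$). If $\phi_\rho$ is the Langlands parameter of $\rho$, then $\gamma(s,\rho,\wedge^2,\psi)=\gamma(s,\wedge^2\phi_\rho,\psi)$.

We use these facts through the following standard consequence. Call a family $f_s\in V(s)$ *flat* if its restriction to $H(\mathfrak o)$ does not depend on $s$.

**Lemma 1.** *Suppose that $\rho$ has non-trivial central character, and that $(A(s)f_s)(1)$ has a pole at $s=0$ for some flat family $f_s$. Then $\rho$ is isomorphic to one of the $\sigma_i$.*

*Proof.* By admissibility, the restrictions of the functions $A(s)f_s$ to $H(\mathfrak o)$ lie in a fixed finite-dimensional space. Hence $\|A(s)f_s\|\to\infty$ as $s\to0$, and (1) gives $\mu(0)=0$. So one of the four factors in (2) vanishes at $0$.

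If an exterior square factor vanished, then by (C) either $\wedge^2\phi_\rho$ or its dual would have a non-zero invariant vector. The irreducible representation $\phi_\rho$ would then be symplectic, and so have trivial determinant. This contradicts the hypothesis on the central character. Therefore one of the first two factors vanishes, and (A) gives the result. ∎

## 3. The integral

From now on $\pi$ is as in §1.1 and $\rho=\Pi_2$.

### 3.1. Elementary remarks

For $X\in M_n(F)$ put $\operatorname{val}X=\sup\{r:X\in\mathfrak P^r\}$. Matrix indices are read modulo $n$.

**(a)** We have $\operatorname{tr}X^*=\operatorname{tr}X$. Hence $\operatorname{tr}(XS)=0$ whenever $X^*=X$ and $S\in\mathfrak g$.

**(b)** The character $Z\mapsto\Psi(\operatorname{tr}XZ)$ is trivial on $\mathfrak P^r$ if and only if $X\in\mathfrak P^{1-r}$.

**(c)** We have $\beta\in\beta_0K$, where $\beta_0$ is a monomial matrix with non-zero entries in the positions $(i+1,i)$. Identify $\mathfrak A/\mathfrak P$ with $\mathbb F_q^{\mathbb Z/n}$ by taking diagonal entries. If $D\in\mathfrak A$ has image $(d_i)$, then $D^*$ has image $(d_{1-i})$ and $\beta D\beta^{-1}$ has image $(d_{i-1})$.

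**(d)** If $\operatorname{val}X=a\in\mathbb Z$, then
$$X\in J\iff X\beta-\beta X\in\mathfrak P^a .$$
Indeed, write $X=\beta^{-a}D$ with $D\in\mathfrak A\smallsetminus\mathfrak P$. By (c), both conditions say that all the $d_i$ are equal. In particular, they depend only on $X$ modulo $\mathfrak P^{a+1}$.

**(e)** Since $\beta^*=-\beta$, we have $\Psi_\beta(y^*)=\Psi_\beta(y)^{-1}$ for $y\in K$. Also $\theta(\beta^*)=\delta(-1)\zeta=\zeta^{-1}$. Hence $\theta(x^*)=\theta(x)^{-1}$ for all $x\in J$.

### 3.2. Coordinates

Realize $H$ as the isometry group of the form $h(v_1,v_3')+h(v_2,v_2')+h(v_3,v_1')$ on $(F^n)^3$, with $P$ block upper triangular. The Levi factor consists of the elements $m(a,g)=\operatorname{diag}(a,g,(a^*)^{-1})$. For $X,Y\in M_n(F)$ satisfying
$$Y+Y^*+XX^*=0, \tag{3}$$
put
$$u(X,Y)=\begin{pmatrix}1&X&Y\\0&1&-X^*\\0&0&1\end{pmatrix},\qquad \bar u(X,Y)=\begin{pmatrix}1&0&0\\-X^*&1&0\\Y&X&1\end{pmatrix},\qquad w=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.$$
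The elements $u(X,Y)$ form $U$, and the elements $\bar u(X,Y)$ form the opposite group $\bar U$. The group law is
$$u(X,Y)\,u(Z,T)=u(X+Z,\ Y+T-XZ^*). \tag{4}$$

Condition (3) says that $Y=S-\frac12XX^*$ with $S\in\mathfrak g$. We use the Haar measure $du=dX\,dS$, where $\mathfrak P$ and $\mathfrak g\cap\mathfrak P$ have volume $1$. Conjugation by $m(a,g)$ sends $(X,S)$ to $(aXg^{-1},aSa^*)$, so it multiplies $du$ by $|\det a|^{2n+1}$.

An element $x=(x_{ij})$ of $H$ lies in $P\bar U$ if and only if the block $x_{33}$ is invertible. Its $\bar U$-component is then $\bar u(x_{33}^{-1}x_{32},\,x_{33}^{-1}x_{31})$, and its Levi component is
$$m\big((x_{33}^*)^{-1},\ x_{22}-x_{23}x_{33}^{-1}x_{32}\big). \tag{5}$$
In particular, $wu(X,Y)$ lies in $P\bar U$ if and only if $Y$ is invertible, and then
$$wu(X,Y)\in U\,m\big((Y^*)^{-1},\,1+X^*Y^{-1}X\big)\,\bar u(Y^{-1}X,Y^{-1}). \tag{6}$$

### 3.3. The test section

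Extend $\theta$ and $\lambda$ by zero to $\mathrm{GL}_n(F)$ and $G$. In the compactly induced representation $\Pi_2\otimes\pi$, let $v$ be a unit vector supported on the inducing subgroup. Then
$$\langle(\Pi_2(a)\otimes\pi(g))v,v\rangle=\theta(a)\lambda(g).$$

Let $\bar U_0=\{\bar u(X,Y):X,Y\in\mathfrak A\}$, a compact open subgroup of $\bar U$. Let $f_s\in V(s)$ be the function supported on $P\bar U_0$ that equals $v$ on $\bar U_0$. This family is flat because $\bar U_0\subset H(\mathfrak o)$.

**Proposition 2.** *We have*
$$\big\langle(A(s)f_s)(1),v\big\rangle=\frac{(q-1)\,\chi(-1)\,\delta(-2)}{1-q^{-s}} .$$

## 4. Proof of Proposition 2

Define a function on $U$ by
$$\varphi(u(X,Y))=\theta(Y)\,\lambda(1+X^*Y^{-1}X)\quad\text{if }Y\in J,$$
and by $\varphi(u(X,Y))=0$ otherwise.

If $Y\in J$ has valuation $k$, then $|\det Y|=q^{-k}$. For such $Y$, the element $\bar u(Y^{-1}X,Y^{-1})$ lies in $\bar U_0$ exactly when $k\le0$ and $\operatorname{val}X\ge k$. So (6) and (e) give, for $\operatorname{Re}s\gg0$,
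$$\big\langle(A(s)f_s)(1),v\big\rangle=\sum_{k\le0}q^{k(s+n+1/2)}\int_{\operatorname{val}Y=k,\ \operatorname{val}X\ge k}\varphi\,du. \tag{7}$$

### Step 1. Cancellation

**Lemma 3.** *Let $a,k$ be integers with $2a\le k$. The integral of $\varphi$ over the compact set*
$$\Omega=\{u(X,Y):\ Y\in J,\ \operatorname{val}Y=k,\ X\notin J,\ \operatorname{val}X=a\}$$
*is zero.*

*Proof.* Put $r=k-a+1$ and consider the compact group
$$U_r=\{u(Z,T):Z\in\mathfrak P^r,\ T\in\mathfrak P^{2r}\}.$$
The map $u(Z,T)\mapsto Z$ is a homomorphism of $U_r$ onto $\mathfrak P^r$. We have $r\ge a+1$, $a+r=k+1$ and $2r\ge k+2$. So (4) and (d) show that $\Omega U_r=\Omega$. It suffices to show that $\varphi$ has integral zero on each coset $uU_r\subset\Omega$.

Fix $u=u(X,Y)\in\Omega$, and put $B=Y^{-1}X$ and $C=Y^{-1}$. Then
$$B\notin J,\qquad\operatorname{val}B=1-r,\qquad C\in\mathfrak P^{-k}\subset\mathfrak P^{2-2r}.$$
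Let $u_0=u(Z,T)\in U_r$. By (5), the product $\bar u(B,C)u_0$ lies in $P\bar U$ and has Levi component $m((c^*)^{-1},g_0)$, where
$$\begin{aligned}
c&=1-BZ^*+CT&&\equiv1-BZ^*&&\pmod{\mathfrak P^2},\\
g_0&=1-B^*Z+(Z^*+B^*T)\,c^{-1}(B+CZ)&&\equiv1-B^*Z+Z^*B&&\pmod{\mathfrak P^2}.
\end{aligned}$$
In particular $c\in K$ and $g_0\in I(1)$.

By (6), replacing $u$ by $uu_0$ multiplies $Y$ on the right by $c$, and multiplies $1+X^*Y^{-1}X$ on the right by $g_0$. Taking adjoints gives $\operatorname{tr}(\beta B^*Z)=-\operatorname{tr}(\beta Z^*B)$. Therefore
$$\varphi(uu_0)=\varphi(u)\,\Psi_{2\beta}(c)\,\Psi_\beta(g_0)=\varphi(u)\,\Psi\big(2\operatorname{tr}((B\beta-\beta B)Z^*)\big).$$
By (d), $B\beta-\beta B\notin\mathfrak P^{1-r}$. By (b), the last factor is thus a non-trivial character of $U_r$, and its integral is zero. ∎

Suppose that $\operatorname{val}Y=k$ and $X\in J$. Then (3) gives $2\operatorname{val}X=\operatorname{val}(XX^*)\ge k$. So when $2a<k$, the condition $X\notin J$ in Lemma 3 is automatic, and the whole set $\operatorname{val}X=a$ contributes zero to the $k$-th integral in (7). That integral therefore equals
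$$R_k=\int_{\operatorname{val}Y=k,\ \operatorname{val}X\ge k/2}\varphi\,du .$$

We use this definition for every $k\in\mathbb Z$. Conjugation by $m(\beta,1)$ sends $(X,Y)$ to $(\beta X,\beta Y\beta^*)$. It preserves $\varphi$, by (e), and multiplies $du$ by $q^{2n+1}$. Hence
$$R_{k-2}=q^{2n+1}R_k, \tag{8}$$
and it remains to compute $R_0$ and $R_1$.

### Step 2. The integral $R_0$

Here $X\in\mathfrak A$, and we may assume $Y=zy$ with $z\in\mathfrak o^\times$ and $y\in K$. By (3), $XX^*\equiv-2z\pmod{\mathfrak P}$, so $\operatorname{val}X=0$. Lemma 3 with $a=k=0$ lets us restrict to $X\in\mathfrak o^\times K$. Then $-2z$ is a square modulo $\mathfrak p$, so $\delta(z)=\delta(-2)$.

By (3) again,
$$1+X^*Y^{-1}X=X^{-1}(Y+XX^*)Y^{-1}X=-X^{-1}(y^*y^{-1})X .$$
Since $X\in J$ normalizes $\Psi_\beta$, remark (e) shows that $\lambda$ takes the value $\chi(-1)\Psi_{2\beta}(y)^{-1}$ on this element. On the other hand, $\theta(Y)=\delta(-2)\Psi_{2\beta}(y)$. So $\varphi$ is constant, equal to $\chi(-1)\delta(-2)$.

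An element of $\mathfrak g\cap\mathfrak A$ that is scalar modulo $\mathfrak P$ lies in $\mathfrak P$. Thus for $X\in\mathfrak o^\times K$, the element $Y=S-\frac12XX^*$ lies in $\mathfrak o^\times K$ exactly when $S\in\mathfrak g\cap\mathfrak P$. The domain has volume $q-1$, and
$$R_0=(q-1)\chi(-1)\delta(-2). \tag{9}$$

### Step 3. The integral $R_1$

Here $X\in\mathfrak P$, so $Y\equiv S\pmod{\mathfrak P^2}$. Thus $Y$ is an element of $J$ of valuation $1$ exactly when
$$S\in z\beta^{-1}+(\mathfrak g\cap\mathfrak P^2)\quad\text{for some }z\in\mathfrak o^\times.$$
There are $q-1$ such cosets. Each has volume $q^{-N-1}$, because the entries in positions $(i,i+1)$, for $0\le i\le N$, identify $(\mathfrak g\cap\mathfrak P)/(\mathfrak g\cap\mathfrak P^2)$ with $\mathbb F_q^{N+1}$.

Fix one coset. Write $Y=z\beta^{-1}y$ with $y=z^{-1}\beta Y\in K$. By (a), $\operatorname{tr}\beta=\operatorname{tr}(\beta^2S)=0$, so
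$$\theta(Y)=\zeta^{-1}\delta(z)\,\Psi\big(-z^{-1}\operatorname{tr}(\beta^2XX^*)\big).$$
Also $X^*Y^{-1}X\in\mathfrak P$ and $Y^{-1}\equiv z^{-1}\beta\pmod{\mathfrak A}$, so
$$\lambda(1+X^*Y^{-1}X)=\Psi\big(z^{-1}\operatorname{tr}(\beta X^*\beta X)\big).$$

Put $D=\beta X\in\mathfrak A$, so that $D^*=-X^*\beta$, and let $(d_i)$ be its image in $\mathfrak A/\mathfrak P$. Multiplying the last two formulas gives
$$\varphi=\zeta^{-1}\delta(z)\Psi(z^{-1}Q),$$
where $Q$ is the image in $\mathbb F_q$ of $\operatorname{tr}(DD^*)-\operatorname{tr}(\beta D^*\beta^{-1}D)$. By (c),
$$Q=\sum_{i\in\mathbb Z/n}d_id_{1-i}-\sum_{i\in\mathbb Z/n}d_id_{2-i}.$$
In the variables $(x_1,\dots,x_n)=(d_1,d_0,d_2,d_{-1},\dots,d_N,d_{1-N})$ this reads
$$Q=-x_1^2+2x_1x_2-2x_2x_3+\dots+2x_{n-1}x_n-x_n^2=\sum_{j=1}^{n-1}(-1)^j(x_j-x_{j+1})^2 .$$

The $n-1$ differences are independent linear forms. Among their squares, $N$ have a minus sign and $N-1$ have a plus sign. For $b\in\mathbb F_q^\times$, the average of $\Psi(bx^2)$ over $x\in\mathbb F_q$ is $\delta(b)\xi q^{-1/2}$. Using $\xi^2=\delta(-1)$, we get
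$$\int_{\mathfrak P}\Psi(z^{-1}Q)\,dX=\big(\delta(-z)\xi q^{-1/2}\big)^N\big(\delta(z)\xi q^{-1/2}\big)^{N-1}=\delta(-z)\,\xi\,q^{-N+1/2}.$$

Since $\delta(z)\delta(-z)=\delta(-1)$, all $q-1$ cosets contribute the same amount. With $\zeta=\chi(-1)\delta(2)\xi$ we obtain
$$R_1=(q-1)\,q^{-N-1}\,\zeta^{-1}\delta(-1)\,\xi\,q^{-N+1/2}=q^{-n-1/2}R_0. \tag{10}$$

### Step 4. Summation

By (8) and (10), $q^{k(n+1/2)}R_k=R_0$ for every $k$. So (7) equals
$$R_0\sum_{k\le0}q^{ks}=\frac{R_0}{1-q^{-s}}.$$
Together with (9), this proves Proposition 2. ∎

## 5. Proof of the theorem

The representation $\Pi_2$ is unitary. Its central character $\omega=\theta|_{F^\times}$ restricts to $\delta$ on $\mathfrak o^\times$, so it is non-trivial. By Proposition 2 and Lemma 1, $\Pi_2$ occurs in the supercuspidal support of $\Pi_\pi$.

Since $\Pi_\pi$ is a representation of $\mathrm{GL}_{n+1}(F)$, the rest of the support is a single character of $F^\times$. This character is $\omega^{-1}$, because $\Pi_\pi$ has trivial central character.

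It remains to evaluate $\omega$ at $N_{E/F}\beta=\det\beta$. As $n$ is even, the monomial matrix in (c) satisfies $\beta_0^n=-\det\beta_0$. Hence $\det\beta=-\beta^ny$ for some $y\in K$. Both $\det\beta$ and $\beta^n$ are self-adjoint, so $y^*=y$, and $\Psi_{2\beta}(y)=1$ by (a). Therefore
$$\omega(N_{E/F}\beta)=\delta(-1)\,\zeta^{2N}=\delta(-1)^{N+1}=(-1)^{(N+1)(q-1)/2}.$$
The group $F^\times$ is generated by $\mathfrak o^\times$ and $N_{E/F}\beta$. So $\omega$ is a ramified quadratic character, and $\omega^{-1}=\omega=\Pi_1$. ∎
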